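\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{slashed}
\begin{document}

\title{Constraining Lorentz Invariance Violation in the Z Boson Dispersion
Relation via Its Virtual Effects on Stable Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurements of the Z resonance at high rapidity have been proposed as a test
of the dispersion relation $Q^2=M_Z^2+\delta\,(n\cdot Q)^2$, with a projected
sensitivity of $|\delta|\sim10^{-8}$--$10^{-9}$. We show that existing
astrophysical data exclude this range for both signs of $\delta$. We calculate
the one-loop Z correction to the fermion dispersion relation to all orders in
$\delta(n\cdot p)^2/M_Z^2$. Besides a removable shift of the limiting speed, it
contains a finite term that slows energetic fermions whatever the sign of
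$\delta$. No choice of the electron's limiting speed can then prevent both
photon decay and vacuum Cherenkov radiation. For timelike $n_\mu$, LHAASO
observations give $|\delta|<6.5\times10^{-12}$, independently of that speed. If
the low-energy limiting speeds are the standard ones, as the collider proposal
assumes, a parton-model treatment of cosmic-ray nuclei gives
$|\delta|<1.1\times10^{-14}$, $2.4\times10^{-14}$ and $1.2\times10^{-13}$ for
timelike, lightlike and spacelike $n_\mu$, for any orientation and any primary
up to iron.
\end{abstract}

\section{Introduction}

The most precise tests of Lorentz invariance (LI) use particles that live long
enough to be stored in a laboratory or to arrive from a distant source. At high
energy, a small Lorentz invariance violation (LIV) competes with the mass of
such a particle and opens reactions that are otherwise forbidden \cite{CG}.
The Z boson decays too quickly to be followed in this way, and much less is
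known about its dispersion relation.

Kepuladze and Jejelava \cite{KJ,JK} proposed to test the relation
\begin{equation}
Q^2=M_{eff}^2=M^2+\delta\,Q_n^2,\qquad Q_n\equiv n_\mu Q^\mu, \label{disp}
\end{equation}
in Drell--Yan production. Here $M\equiv M_Z$, $\delta$ is their $\delta_{LIV}$,
and $n_\mu$ is $(1,\vec 0)$, $(0,\vec n)$ or $(1,\vec n)$ with $\vec n^{\,2}=1$.
The resonance moves with rapidity, from which they estimate a sensitivity of
$10^{-8}$--$10^{-9}$. They also argue that astrophysics has no access to
this parameter.

However, every electron and quark emits and reabsorbs virtual Z bosons that
carry a finite fraction of its energy. These bosons obey (\ref{disp}) at
energies far beyond any collider. We calculate the resulting change in the
fermion dispersion relation, isolate the part that renormalization cannot
remove, and confront it with observations. The outcome is a pair of two-sided
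limits, Eqs.~(\ref{boundA}) and (\ref{boundB}). They lie up to five orders of
magnitude below the most optimistic collider projection.

\section{Existing Constraints and the Remaining Window}

The collider shift is $\Delta M=\delta Q_n^2/2M$. At $\sqrt s=14$ TeV a Z boson
has rapidity at most $\ln(\sqrt s/M)=5.03$ and energy at most about $7$ TeV.
For timelike $n_\mu$, a precision of $2.1$ MeV therefore corresponds to
$|\delta|\simeq8\times10^{-9}$. Later work has examined anisotropic signals
\cite{JK2} and a gauge-invariant version of the operator \cite{K26}, the
latter with the benchmark $\delta\sim10^{-8}$. M{\o}ller scattering constrains
related Z coefficients near $10^{-7}$ \cite{FL}.

Cosmic rays can radiate a heavy boson that is slower than they are. This has
been applied to CPT-odd terms for the W \cite{CNP} and, with other effects, to
the Higgs sector \cite{CMX}. For (\ref{disp}) the mechanism works only when
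$\delta<0$, and our use of it in Section 6 is an application of that known
idea. A superluminal Z cannot be emitted.

Loops also transfer LIV to the limiting speeds of stable particles
\cite{GM,CSV,K25}. In particular, Gagnon and Moore \cite{GM} used the parton
content of cosmic-ray protons to obtain limits of $10^{-20}$--$10^{-23}$ on
speed differences, under assumed relations among the species. For a single
heavy field, the transfer at first order in $\delta$ is ultraviolet divergent
and can be cancelled by a counterterm. The model of \cite{KJ,JK}, whose fermions
have standard low-energy kinematics, implicitly makes this cancellation.

The closest precedent for our approach is due to Satunin \cite{Sat}. He found
that a charged fermion with an anomalous speed induces a finite quartic term in
the \emph{photon} dispersion relation, and used it to bound that speed. The Z
is neutral and induces no such term at one loop, so we turn to the fermion
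self-energy (for its general structure under LIV see \cite{CLP}). We know of no
earlier astrophysical limit on (\ref{disp}) that covers both signs and
survives the counterterm.

\section{Testing LIV with Virtual Bosons: Concept}

We add to the Standard Model in the unitary gauge one of the operators
\begin{equation}
\Delta L_{\rm I}=\frac{\delta}{2}(\partial_nZ^\mu)(\partial_nZ_\mu),\qquad
\Delta L_{\rm II}=\frac{\delta}{2}(n^\mu Z_{\mu\nu})(n_\lambda Z^{\lambda\nu}),
\end{equation}
where $\partial_n=n\cdot\partial$ and
$Z_{\mu\nu}=\partial_\mu Z_\nu-\partial_\nu Z_\mu$. Model I is that of
\cite{KJ,JK}. Model II is the gauge-invariant form studied in \cite{K26}. Up to
terms proportional to $Q_\mu$ or $Q_\nu$, the propagators obtained in these
references are
\begin{equation}
D_{\mu\nu}=\frac{-i}{Q^2-M_{eff}^2}
\left[g_{\mu\nu}+c\,\frac{\delta\,Q^2}{Q^2-M^2}\,n_\mu n_\nu\right], \label{prop}
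\end{equation}
with $c=0$ in model I and $c=1$ in model II. Throughout we drop corrections of
relative order $\delta n^2$, which do not grow with energy. We keep all orders
in
\begin{equation}
z=\frac{\delta\,p_n^2}{M^2},\qquad p_n=n\cdot p\simeq\chi E,\qquad
\chi=n_0-\vec n\cdot\vec r,
\end{equation}
where $\vec r$ is the direction of motion of the external particle.

A virtual Z with momentum fraction $x$ has effective mass squared
$M^2(1+zx^2)$. The self-energy depends logarithmically on this mass, so the
speed of the fermion varies with energy. A counterterm can set this speed to
any value at one energy, but it cannot remove the variation.

Our limits rest on three assumptions.
\begin{enumerate}
\item The propagator (\ref{prop}) holds at the energies used, which are a few
PeV in Section 5 and a few $10^9$ GeV in Section 6.
\item There are no independent LIV operators of dimension above four. We work
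at one loop in dimensional regularization.
\item Astrophysical particles are accelerated gradually, over distances much
longer than the loss lengths found below. They therefore pass through all
values of $|p_n|$ below the final one.
\end{enumerate}

\section{Modified Dynamics of Fermions}

Consider a chiral fermion $f$ with Z coupling
$g_f=g_Z(T_3-Q_f\sin^2\theta_w)$. Inside the loop we neglect its mass and set
$p^2=0$, since both scales are small compared with $M^2$. Let $l=p-Q$.

The terms omitted from (\ref{prop}) contain $\slashed Q=\slashed p-\slashed l$
next to an external spinor. The factor $\slashed p$ gives zero, and
$\slashed l$ cancels the fermion propagator. Since $D_{\mu\nu}$ is even in $Q$,
the remaining integrand is odd and integrates to zero. In particular, the
factor $1/M_{eff}^2$ in the longitudinal term of model I does not contribute.

Write the self-energy as $\Sigma_\mu\gamma^\mu$, so that the pole in $p^2$
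moves by $2p\cdot\Sigma$. Using $\gamma^\mu\slashed l\gamma_\mu=-2\slashed l$
and $\slashed n\slashed l\slashed n=2l_n\slashed n-n^2\slashed l$, we have
\begin{equation}
2p\cdot\Sigma=-ig_f^2\int\!\frac{d^4Q}{(2\pi)^4}\,
\frac{1}{l^2\,(Q^2-M_{eff}^2)}
\left[-4\,p\cdot l+4c\,\delta\,p_nl_n\frac{Q^2}{Q^2-M^2}\right]. \label{sigma}
\end{equation}
Combining the first two denominators with weights $x$ and $1-x$ gives
\begin{equation}
Q_\mu G^{\mu\nu}Q_\nu-2x\,p\cdot Q-(1-x)M^2,\qquad
G^{\mu\nu}=g^{\mu\nu}-(1-x)\,\delta\,n^\mu n^\nu .
\end{equation}
We complete the square by shifting $Q$ by
$xG^{-1}p=x[\,p+(1-x)\delta\,p_n\,n\,]$. The constant term becomes
$-(1-x)M^2(1+zx^2)$, while $p\cdot l\to-x(1-x)\delta p_n^2$ and
$l_n\to(1-x)p_n$. Hence
\begin{align}
\int\!\frac{d^4Q}{(2\pi)^4}\frac{\{p\cdot l,\;l_n\}}{l^2(Q^2-M_{eff}^2)}
&=\frac{i}{16\pi^2}\int_0^1\!dx\,(1-x)\,\{-x\,\delta p_n^2,\;p_n\}\,L,
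\label{master}\\
L&=\ln\frac{\Lambda^2}{(1-x)M^2(1+zx^2)},\nonumber
\end{align}
where $\ln\Lambda^2$ stands for the ultraviolet pole and its accompanying
constants.

For the second term of (\ref{sigma}) we use
\begin{equation}
\frac{Q^2}{(Q^2-M^2)(Q^2-M_{eff}^2)}=\frac{1}{Q^2-M_{eff}^2}
+M^2\!\int_0^1\!dt\,\frac{\partial}{\partial M^2}\,
\frac{1}{Q^2-M^2-t\delta Q_n^2}.
\end{equation}
By (\ref{master}), the last piece replaces $L$ with
$-\int_0^1dt/(1+tzx^2)=-\ln(1+zx^2)/zx^2$. Altogether,
\begin{equation}
2p\cdot\Sigma=\frac{g_f^2\,\delta p_n^2}{4\pi^2}\int_0^1\!dx\,(1-x)
\left[(x+c)L-c\,\frac{\ln(1+zx^2)}{zx^2}\right]. \label{result}
\end{equation}

The divergence is proportional to $p_n^2$. We combine the whole term linear in
$p_n^2$ with its counterterm into a free coefficient $\epsilon_f$. The
remainder is finite and independent of the subtraction. Define
$\varphi(v)=(1+v)\ln(1+v)-v$. Integration by parts gives
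$2z\int_0^1x(1-x)\ln(1+zx^2)\,dx=\int_0^1\varphi(zx^2)\,dx$, and the term
proportional to $c$ adds the weight $2(1-x)/x^2$. The dispersion relation is
therefore
\begin{equation}
\boxed{\;E^2-\vec p^{\;2}=\mu_f^2(p_n)=m_f^2+\epsilon_f\,p_n^2-C_f\,\Phi(z),
\qquad C_f=\frac{g_f^2M^2}{8\pi^2}\;} \label{main}
\end{equation}
with
\begin{equation}
\Phi_{\rm I}(z)=\int_0^1\!dx\,\varphi(zx^2),\qquad
\Phi_{\rm II}(z)=\int_0^1\!dx\,\frac{1+(1-x)^2}{x^2}\,\varphi(zx^2). \label{Phi}
\end{equation}
The operators are CPT even, so the particle and antiparticle of one chiral
field have the same $\mu_f^2$.

Model II provides a check. Its weight is $1/x$ times the splitting function for
transverse vector emission. The coefficient of $\delta p_n^2\ln\Lambda^2$ in
(\ref{result}) is $(g_f^2/8\pi^2)(4/3)$, the known rate at which a fermion
transfers momentum to a gauge boson per logarithm of scale.

We need the following properties of $\Phi$. Since
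\begin{equation}
\frac{\varphi(v)}{v^2}=\int_0^1\frac{(1-t)\,dt}{1+tv}
\end{equation}
is positive and decreasing for $v>-1$, the correction in (\ref{main}) is
subluminal for either sign of $z$ in that range. For small $|z|$ it is a
quartic term,
\begin{equation}
C_f\Phi\simeq\eta_f\,p_n^4,\qquad
\eta_f^{\rm I}=\frac{g_f^2\,\delta^2}{80\pi^2M^2},\qquad
\eta_f^{\rm II}=\frac{11}{6}\,\eta_f^{\rm I}. \label{eta}
\end{equation}
For $z\geq0$,
\begin{equation}
\Phi_{\rm I}\leq\frac{z^2}{10},\qquad
\frac{11}{6}\,\Phi_{\rm I}\leq\Phi_{\rm II}\leq\frac{11}{6}\,\frac{z^2}{10}.
\label{ineq}
\end{equation}
The upper limits follow from $\varphi(v)\leq v^2/2$. The lower one is
Chebyshev's integral inequality with the measure $x^4dx$, because both
$\varphi(zx^2)/x^4$ and the weight in $\Phi_{\rm II}$ decrease with $x$. For
$z>0$ the first integral is elementary:
\begin{equation}
\Phi_{\rm I}(z)=\Big(1+\frac z3\Big)\ln(1+z)-\frac43-\frac{5z}{9}
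+\frac43\,\frac{\arctan\sqrt z}{\sqrt z}. \label{closed}
\end{equation}

With $\alpha(M)=1/128$ and $\sin^2\theta_w=0.231$, the electron couplings are
$g_R^2=0.0295$ and $g_L^2=0.0400$, so $C_R=3.11$ GeV$^2$ and $C_L=4.21$
GeV$^2$. The largest quark value is $C_{d_L}=10.4$ GeV$^2$. Numbers below refer
to model I, which gives the weaker limits.

\section{Phenomenology of PeV Photons and Electrons}

Let the photon define the light cone, and leave $\epsilon_L$ and $\epsilon_R$
arbitrary. Photon decay and vacuum Cherenkov radiation are the standard pair of
tests in this setting \cite{CG,SG,JLM}. We combine them so as to eliminate
$\epsilon$.

For a nearly collinear decay $0\to1+2$ with momentum fractions $x$ and $1-x$,
energy conservation fixes the transverse momentum:
\begin{equation}
s\equiv\frac{k_T^2}{x(1-x)}=\mu_0^2-\frac{\mu_1^2}{x}-\frac{\mu_2^2}{1-x}.
\end{equation}
The decay is open where $s>0$, with $d\Gamma=|\mathcal M|^2dx/16\pi E$. For one
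electron chirality, the helicity-conserving collinear amplitudes give
\begin{equation}
\frac{d\Gamma_{e\to e\gamma}}{dy}=\frac{\alpha}{2E}\,\frac{1+(1-y)^2}{y}\,s_e,
\qquad
\frac{d\Gamma_{\gamma\to e^+e^-}}{dx}=\frac{\alpha}{4E}\,[x^2+(1-x)^2]\,s_\gamma,
\label{rates}
\end{equation}
where $y$ is the fraction taken by the photon. LIV corrections to these
vertices are of relative order $|\mu/p_n|$. Helicity-flip channels can only add
to the rates.

In this section $p$ and $k$ denote $|p_n|$ for the electron and the photon. We
will need only $|z|\leq7\times10^{-3}$, where (\ref{eta}) is accurate to
$0.2\%$, so that $\mu^2=m^2+\epsilon p^2-\eta p^4$. For each chirality define
\begin{equation}
\lambda=\frac{\sqrt{3\eta}}{m},\qquad p_*=\lambda^{-1/2},\qquad
K=\lambda k^2,\qquad a=\frac{\epsilon}{m^2\lambda}-2 .
\end{equation}
For Cherenkov emission,
\begin{equation}
s_e=p\int_{(1-y)p}^{p}\!dq\,\frac{d}{dq}\frac{\mu^2(q)}{q}
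=m^2\lambda\,p\int_{(1-y)p}^{p}\!dq
\left[a-\Big(\frac{p_*}{q}-\frac{q}{p_*}\Big)^2\right]. \label{se}
\end{equation}
For photon decay, with $u=x(1-x)$,
\begin{equation}
s_\gamma=-\frac{m^2}{u}-\epsilon k^2+\eta k^4(1-3u)
=m^2K\left[b-\Big(\frac{1}{\sqrt{Ku}}-\sqrt{Ku}\Big)^2\right], \label{sg}
\end{equation}
where $b=K/3-4-a$. Thus electrons near $p_*$ radiate if $a>0$. For $K\geq4$ the
value $u=1/K$ is accessible, and the photon decays if $b>0$. The sum
\begin{equation}
a+b=\frac K3-4 \label{sum}
\end{equation}
does not contain $\epsilon$. \emph{For $K>12$ at least one of the two reactions
is open, whatever the counterterm.}

To stay away from threshold, take $K=13.2$. Then $a\geq0.2$ or $b\geq0.2$, and
either reaction is fast.

If $b\geq0.2$, Eq.~(\ref{sg}) gives $s_\gamma\geq1.98\,m^2$ for
$0.8\leq Ku\leq1.25$. This range has total length at least $0.068$ in $x$, and
in it $x^2+(1-x)^2\geq0.81$. Hence
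\begin{equation}
\Gamma_{\gamma\to e^+e^-}\geq0.027\,\frac{\alpha m^2}{E},
\end{equation}
a decay length below $12$ m at $3$ PeV. Since $b$ increases with $k$, the
photon spectrum is cut off above this energy.

If $a\geq0.2$, the bracket in (\ref{se}) exceeds $0.15$ for
$0.9\leq q/p_*\leq1.1$. For $p_*\leq p\leq1.1p_*$ and $y\leq0.1$ we then have
$s_e\geq0.15\,y\,m^2$, and
\begin{equation}
-\frac{dE}{dt}\geq\frac{\alpha}{2}\,(1.81)(0.15\,m^2)\int_0^{0.1}\!y\,dy
>6\ {\rm TeV/m}.
\end{equation}
For comparison, an electric field as strong as a $1$ mG magnetic field supplies
$30$ eV/m.

Now take $n_\mu$ timelike. LHAASO has seen photons up to $3.7$ PeV from Cygnus
X-3, and places any hard cutoff above $3.05$ PeV at 95\% confidence
\cite{CygX3}. We use $k=3.0$ PeV. It has also seen a $1.12$ PeV photon from the
Crab Nebula. The standard inverse-Compton interpretation requires a parent
electron of at least that energy, estimated at $2.3$ PeV \cite{Crab}.

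Suppose that $\lambda_Rk^2\geq13.2$. Because $g_L>g_R$, both chiralities reach
$K=13.2$ at or below $3.0$ PeV. The observed photons then require $a\geq0.2$
for both. The two radiating intervals $[p_*,1.1p_*]$ overlap, since
$p_{*L}/p_{*R}=(g_R/g_L)^{1/2}=0.93$, and they lie below $0.91$ PeV. No
electron or positron of either helicity could be accelerated through them,
which contradicts the Crab observation. Therefore $\lambda_Rk^2<13.2$, that is,
\begin{equation}
|\delta|<13.2\,\sqrt{\frac{80\pi^2}{3g_R^2}}\;\frac{mM}{k^2}
=\frac{58\ {\rm GeV}^2}{k^2},\qquad
\boxed{\;|\delta|<6.5\times10^{-12}.\;} \label{boundA}
\end{equation}
Model II gives $4.8\times10^{-12}$. For any $\delta$, the point $K=13.2$
corresponds to $|z|\leq7\times10^{-3}$. Larger values of $|\delta|$ are thus
excluded by the same expansion at lower energies, where gamma-ray spectra are
also observed.

The $10\%$ systematic uncertainty of the cutoff limit \cite{CygX3} changes
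(\ref{boundA}) by $20\%$. We have not computed QED corrections to $\eta$, whose
natural size is $(\alpha/\pi)\ln(M^2/m^2)\approx6\%$. If the photon acquires a
quartic term $-\rho\,\eta k^4$ with $0\leq\rho<1$, then (\ref{sum}) becomes
$a+b=(1-\rho)K/3-4$, and the threshold value of $|\delta|$ grows by
$1/(1-\rho)$. Here $\rho$ arises only at higher order, unless other charged
species are given large anomalous speeds of their own \cite{Sat}.

For anisotropic $n_\mu$ the same argument bounds $|\delta|\chi^2$ in the
direction of Cygnus X-3, provided the Crab electrons sample all directions. To
cover every orientation we turn to cosmic rays.

\section{Phenomenology of Cosmic-Ray Nuclei}

We now adopt the setting of \cite{KJ,JK}, in which particles other than the Z
have a common low-energy limiting speed, so that all $\epsilon$ vanish. We
treat a nucleus of energy $E$ and mass number $A\leq56$ in the impulse
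approximation, as nucleons of energy $E_N=E/A$. Below, $z$ refers to one
nucleon. We show that it loses energy rapidly at $|z|=8$.

\subsection*{Subluminal Z}

For $z<-1$ the logarithm in (\ref{Phi}) acquires an imaginary part $-i\pi$.
This describes the emission of a real Z, with rate
\begin{equation}
\Gamma_f=-\frac{{\rm Im}\,\mu_f^2}{E_f}
\geq\frac{\pi C_f}{E_f}\int_{1/\sqrt{|z_f|}}^1\!dx\,\big(|z_f|x^2-1\big)
\end{equation}
in both models. A quark with momentum fraction $\xi$ has $z_f=z\xi^2$. At
$z=-8$ and $\xi\geq1/2$ the integral is at least $0.138$. The energy release is
set by the electroweak scale, so the parton model applies. Such quarks occur
with a probability of a few per cent and have a spin-averaged $C_f$ of $4$--$5$
GeV$^2$. At $E_N=2.5\times10^9$ GeV the nucleon breaks up with
$\Gamma\sim10^{-11}$ GeV, in well under a millimetre.

\subsection*{Superluminal Z}

For $\delta>0$ no Z is emitted, but (\ref{main}) slows electrons enough to open
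$N\to Ne^+e^-$. Lepton emission by cosmic rays was used to constrain slow
leptons in \cite{GM}.

The nucleon is slowed as well, and this opposes the decay. Write
$\mu_N^2=m_N^2-S$. At first order, $S$ is the sum of the quark shifts weighted
with the parton densities \cite{GM}. The densities are taken at the scale $M$,
which dominates the finite part of the loop. From (\ref{ineq}),
\begin{equation}
0\leq S=\sum_fC_f\int_0^1\!d\xi\,q_f(\xi)\,\frac{\Phi_{\rm I}(z\xi^2)}{\xi}
\leq C_{d_L}\,\frac{z^2}{10}\,\langle\xi^3\rangle, \label{S}
\end{equation}
where $\langle\xi^3\rangle$ is summed over quarks and antiquarks. Its valence
part is about $0.044$ at $4$ GeV$^2$ \cite{BBG}, and leading-order evolution to
$M^2$ multiplies it by $0.44$. Allowing for the sea, we take
$\langle\xi^3\rangle\leq0.025$, which gives $S\leq1.7$ GeV$^2$ at $z=8$. The
nucleon is affected less than the electron because its momentum is shared among
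many partons.

Let an $e_L$ pair take a fraction $y$ of the nucleon momentum, divided as $x$
and $1-x$. The decay is open if
\begin{equation}
W=y\left[\mu_N^2(p_n)-\frac{\mu_N^2((1-y)p_n)}{1-y}
-\frac{\mu_L^2(xyp_n)}{xy}-\frac{\mu_L^2((1-x)yp_n)}{(1-x)y}\right]>0 .
\end{equation}
The shifts of the final nucleon and of the softer lepton increase $W$, and we
drop them. For $0.95\leq x\leq0.99$ the electron mass is negligible, so
\begin{equation}
W\geq\frac{C_L}{x}\,\Phi_{\rm I}(zx^2y^2)-\frac{m_N^2y^2}{1-y}-yS
-y^2\Delta\epsilon\,p_n^2 . \label{W}
\end{equation}
We have restored $\Delta\epsilon=\epsilon_L-\epsilon_N$ to show how much of it
can be tolerated. Table~\ref{tabW} evaluates (\ref{W}) using (\ref{closed}).

\begin{table}[ht]
\caption{Terms of (\ref{W}) at $z=8$, $x=0.95$, $S=1.7$ GeV$^2$ and
$\Delta\epsilon=0$. The last four columns are in GeV$^2$.}
\label{tabW}
\centering
\begin{tabular}{ccccccc}
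\toprule
$y$ & $zx^2y^2$ & $\Phi_{\rm I}$ & $C_L\Phi_{\rm I}/x$ & $m_N^2y^2/(1-y)$ & $yS$
& lower limit on $W$\\
\midrule
0.70 & 3.54 & 0.764 & 3.39 & 1.44 & 1.19 & 0.76\\
0.75 & 4.06 & 0.962 & 4.27 & 1.98 & 1.28 & 1.01\\
\bottomrule
\end{tabular}
\end{table}

The lower limit increases with $x$, and with $y$ between the two rows. Thus
$W>0.5$ GeV$^2$ throughout this region as long as
\begin{equation}
\Delta\epsilon\leq5\times10^{-6}\,\delta , \label{tol}
\end{equation}
which keeps the last term of (\ref{W}) below $0.19$ GeV$^2$. Nuclear binding
costs less than $0.1$ GeV$^2$. In model II, by (\ref{ineq}), the lepton term
grows by at least $11/6$ and the limit on $S$ by exactly $11/6$, so the channel
is open there too.

An order of magnitude suffices for the rate. The magnetic term of the
equivalent-photon flux \cite{Budnev} is
$(\alpha/2\pi)\,y\,G_M^2\,dy\,dQ^2/Q^2$. At $Q^2$ of $2$--$3$ GeV$^2$ we have
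$G_M^2\sim0.03$, and the ranges $\Delta y=0.05$, $\Delta Q^2=0.3$ GeV$^2$ give a
probability of about $10^{-7}$. By (\ref{rates}), the virtual photon converts at
a rate of about $10^{-14}$ GeV. Hence $\Gamma\sim10^{-21}$ GeV, a length of a
few hundred kilometres. This is $10^{17}$ times shorter than a megaparsec, and
each emission removes about $70\%$ of the nucleon's energy.

The least controlled input is $S$. It is comparable to $m_N^2$, so corrections
to (\ref{S}) are not parametrically small. There is, however, a wide margin.
With spin-averaged couplings and $\langle\xi^3\rangle=0.02$, the first-order
estimate is at most about $0.6$ GeV$^2$. At $y=0.75$ and $x\to1$ the channel
stays open up to $S=3.7$ GeV$^2$. Our cosmic-ray limit for $\delta>0$ is
conditional on $S$ remaining below about this value.

\subsection*{Limits for each type of violation}

By assumption 3, no nucleon can be accelerated past $|z|=8$. Every observed
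cosmic ray therefore gives
\begin{equation}
|\delta|\,\chi^2<\frac{8M^2A^2}{E^2}. \label{CR}
\end{equation}
We use the events in Table~\ref{tabE} with $A=56$, and lower their energies by
the $14\%$ systematic uncertainty. Event 1 then has $E>1.4\times10^{20}$ eV,
giving $|\delta|\chi^2<1.1\times10^{-14}$. All six have
$E>1.1\times10^{20}$ eV, giving $|\delta|\chi^2<1.73\times10^{-14}$.

\begin{table}[ht]
\caption{Events recorded by the Pierre Auger Observatory \cite{Auger}.}
\label{tabE}
\centering
\begin{tabular}{lrrrrrr}
\toprule
Event & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$E$ (EeV) & 166 & 165 & 155 & 133 & 147 & 140\\
Right ascension ($^\circ$) & 128.9 & 192.9 & 102.9 & 275.0 & 125.0 & 287.8\\
Declination ($^\circ$) & $-52.0$ & $-21.2$ & $-37.8$ & $-42.1$ & $-0.6$ & 1.5\\
\bottomrule
\end{tabular}
\end{table}

In the timelike case $\chi=1$, and event 1 suffices.

In the lightlike case $\chi=1-\vec n\cdot\vec r$. Since
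$\vec r_5\cdot\vec r_6=-0.955$, one of these two events has
$\chi\geq1-|\vec r_5+\vec r_6|/2=0.85$.

In the spacelike case $\chi^2=(\vec n\cdot\vec r)^2$. Events 2, 3 and 4 have
$\vec r_2\cdot\vec r_3=0.22$, $\vec r_2\cdot\vec r_4=0.34$ and
$\vec r_3\cdot\vec r_4=-0.17$. By Gershgorin's theorem the eigenvalues of their
Gram matrix are at least $0.44$. Hence
$\sum_i(\vec n\cdot\vec r_i)^2\geq0.44$, and one event has $\chi^2\geq0.44/3$.

For either sign of $\delta$ and every orientation of $\vec n$, we obtain
\begin{equation}
\boxed{\;|\delta|<
\begin{cases}
1.1\times10^{-14} & \text{timelike},\\
2.4\times10^{-14} & \text{lightlike},\\
1.2\times10^{-13} & \text{spacelike}.
\end{cases}\;} \label{boundB}
\end{equation}
Lighter primaries strengthen these limits by $(A/56)^2$.

\section{Discussion: Colliders vs Astrophysics}

The two results require different amounts of input. Equation (\ref{boundA})
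involves only leptons and photons, allows arbitrary electron counterterms, and
uses the propagator only where $|\delta|Q_n^2\ll M^2$, as the collider analysis
does. Equation (\ref{boundB}) is stronger. It requires (\ref{tol}), the parton
description of the nucleon, and validity of (\ref{prop}) at
$|\delta|Q_n^2\sim M^2$. For a generically oriented nonzero $\vec n$, condition
(\ref{tol}) is at or above the level of laboratory isotropy tests, which reach
about $10^{-20}$ for electrons \cite{Sanner} and much lower for nucleons
\cite{Smiciklas}.

One may instead forbid the counterterm. In model I, Eq.~(\ref{result}) then
gives $\epsilon_f\simeq(g_f^2\delta/24\pi^2)\ln(\Lambda^2/M^2)$, and the usual
limit $|\epsilon|\lesssim2\times10^{-19}$ suggests
$|\delta|\lesssim2\times10^{-15}/\ln(\Lambda^2/M^2)$. This number is smaller
than ours, but it is a naturalness estimate of the known kind
\cite{GM,CSV,K25}, and one cancellation removes it. Equations (\ref{boundA})
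and (\ref{boundB}) hold after that cancellation has been made.

The consequence for colliders follows from $\Delta M=\delta Q_n^2/2M$ at the
largest available Z energy. For timelike $n_\mu$, Eq.~(\ref{boundA}) limits the
resonance shift to $1.8$ keV at the LHC and $90$ keV at a $100$ TeV machine.
Equation (\ref{boundB}) limits it to about $30$ eV and $1.6$ keV for any
$n_\mu$. These shifts are far below the $2.1$ MeV precision assumed in
\cite{KJ}. A rapidity-dependent Z mass of observable size would require more
than (\ref{disp}), for instance a modification that switches off between TeV
and PeV energies, or tuned higher-dimensional operators. Colliders remain the
direct test of such possibilities.

Our limits do not carry over unchanged to the W boson. It couples only to
left-handed electrons, and its charge modifies the photon at one loop, so
$\rho$ need not be small. We therefore draw no conclusion about the
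interpretation of the W mass measurements suggested in \cite{KJ}.

\section{Conclusions and Outlook}

A modified Z dispersion relation leaves a finite, calculable trace in the
propagation of every fermion, given by (\ref{main}). This term is subluminal
for both signs of $\delta$ and cannot be absorbed into a limiting speed. For
timelike violation, the coexistence of PeV photons and PeV electrons gives
$|\delta|<6.5\times10^{-12}$ for any electron counterterm. With standard
low-energy speeds and the parton-model treatment of Section 6, cosmic-ray
nuclei give $|\delta|<1.1\times10^{-14}$ in the timelike case and
$|\delta|<1.2\times10^{-13}$ for all three types of violation. Under the
assumptions of Section 3, the range $10^{-8}$--$10^{-9}$ proposed for collider
searches is excluded.

Two extensions appear useful:

1. Identifying a proton at $1.4\times10^{20}$ eV would lower (\ref{CR}) to about
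$3\times10^{-18}$.

2. Computing the electron and photon self-energies together would extend the
sum rule (\ref{sum}) to the W boson.

\end{document}
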